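\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\der}{\mathrm{d}}

\begin{document}

\title[Symplectic coordinates: a short proof]{A Short Construction of Symplectic Coordinates on $\PSL_3(\R)$-Hitchin Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Jung and Kim prove that $8g-8$ of Goldman's coordinates on the $\PSL_3(\R)$-Hitchin component of a closed surface of genus $g$ form one half of a global Darboux coordinate system. We give a short proof. In Goldman's coordinates, one block of the Atiyah-Bott-Goldman form vanishes and another is triangular. The first fact produces the conjugate functions through the Poincar\'e lemma, and the second shows that they separate points. No calculation on a pair of pants and no action-angle principle is needed. We also give a short proof of the accompanying decomposition theorem for $\PSL_n(\R)$.
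\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}
Let $\Sigma$ be a closed oriented surface of genus $g\ge 2$. Composing the holonomy of a hyperbolic metric with the irreducible representation $\PSL_2(\R)\to\PSL_n(\R)$ gives a Fuchsian representation of $\pi_1(\Sigma)$. Its deformations, up to conjugation, form the Hitchin component $\Hit_n(\Sigma)$. Hitchin \cite{hitchin} shows that this space is a cell, and Goldman \cite{goldman1984}, following Atiyah-Bott \cite{ab}, equips it with a symplectic form $\omega_G$. For $n=2$, Wolpert's formula \cite{wolpert} says that Fenchel-Nielsen lengths and twists are conjugate variables.

For $n=3$, the role of the Fenchel-Nielsen coordinates is played by Goldman's coordinates for convex projective structures \cite{goldman1990,cg}. H.~Kim \cite{kim} computes the symplectic form of a pair of pants in these coordinates. Choi, Jung and Kim \cite{cjk} supply the gluing theory missing from \cite{kim} and obtain global Darboux coordinates. They split $\omega_G$ along the pants by Fox calculus, use the formula of \cite{kim} to show that certain Hamiltonian flows are complete, and conclude with an action-angle principle proved by sheaf cohomology. Complete Lagrangian fibrations also underlie the later results of Choi-Jung \cite{cj} on orbifolds and of Rungi-Tamburelli \cite{rt} on the torus.

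A second approach is to compute all of $\omega_G$. Sun-Wienhard-Zhang \cite{swz}, Sun-Zhang \cite{sz} and Bonahon-S\"ozen-Zeybek \cite{bsz} do so in coordinates of Fock-Goncharov type. This gives explicit formulas for every $n$, which our method does not, but it requires constructing explicit cocycles and evaluating their cup products.

The purpose of this paper is to show that the theorem of Choi, Jung and Kim needs neither kind of machinery.

\subsection{Statement of results}
Let $\Sigma$ be a compact connected oriented surface of negative Euler characteristic, possibly with boundary. Prescribing purely loxodromic conjugacy classes $\mathscr{B}$ for the boundary holonomies gives a symplectic manifold $(\Hit_n^{\mathscr{B}}(\Sigma),\omega^\Sigma)$. If $\Sigma$ is closed, this is $(\Hit_n(\Sigma),\omega_G)$.

Let $\xi_1,\dots,\xi_k$ be disjoint, pairwise non-isotopic, oriented simple closed curves, none of which is null-homotopic or peripheral. They cut $\Sigma$ into compact surfaces $\Sigma_1,\dots,\Sigma_l$. Prescribing conjugacy classes $\mathscr{C}$ along the $\xi_j$ as well gives a subset $\Hit_n^{\mathscr{B}}(\Sigma,\mathscr{C})$, on which $\R^{k(n-1)}$ acts by twist flows. Each $\Sigma_i$ inherits boundary classes $\mathscr{B}_i$ from $\mathscr{B}$ and $\mathscr{C}$.

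Both theorems below are due to Choi, Jung and Kim \cite{cjk}; our contribution is the shorter proofs.

\begin{theorem}\label{decomp}
Restriction to the subsurfaces induces a symplectic diffeomorphism $\Phi$ from the symplectic quotient $\Hit_n^{\mathscr{B}}(\Sigma,\mathscr{C})/\R^{k(n-1)}$ onto an open subset of $\prod_{i=1}^l\Hit_n^{\mathscr{B}_i}(\Sigma_i)$.
\end{theorem}

For the main theorem, let $\Sigma$ be closed and let $\xi_1,\dots,\xi_{3g-3}$ cut it into pairs of pants $P_1,\dots,P_{2g-2}$. Goldman's coordinates on $\Hit_3(\Sigma)$, recalled in Section \ref{review}, consist of
\begin{itemize}
\item internal parameters $(s_i,t_i)$ for each $P_i$,
\item length parameters $(\ell_j,m_j)$ for each $\xi_j$,
\item twist-bulge parameters $(u_j,v_j)$ for each $\xi_j$.
\end{itemize}

\begin{theorem}\label{main}
Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. There are smooth functions $\overline{s}_i,\overline{\ell}_j,\overline{m}_j$ on $\Hit_3(\Sigma)$ such that $(s,\ell,m,\overline{s},\overline{\ell},\overline{m})$ is a global Darboux coordinate system. That is, this map is a diffeomorphism onto an open subset of $\R^{16g-16}$, and
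\[
\omega_G=\sum_{i=1}^{2g-2}\der s_i\wedge\der\overline{s}_i+\sum_{j=1}^{3g-3}\left(\der\ell_j\wedge\der\overline{\ell}_j+\der m_j\wedge\der\overline{m}_j\right).
\]
\end{theorem}

\subsection{About the proofs}
We represent tangent vectors by closed $1$-forms on $\Sigma$. A vector that preserves the eigenvalues along the $\xi_j$ has a representative vanishing near these curves, so the integral defining $\omega_G$ splits over the pieces. In particular, internal directions of different pants are $\omega_G$-orthogonal.

Put $x=(s,\ell,m)$ and $y=(t,u,v)$. This orthogonality and the duality between twists and lengths show that the fibers of $x$ are Lagrangian. Hence $-\omega_G$ has a primitive of the form $\sum\overline{x}_a\,\der x_a$, and its coefficients are the conjugate functions. The remaining issue is injectivity, which \cite{cjk} derives from completeness of flows. We observe instead that the Jacobian $\partial\overline{x}/\partial y$ is \emph{triangular}. Since $\omega_G$ is non-degenerate, its diagonal entries never vanish, and injectivity follows one variable at a time. We never need to know the value of $\omega_G(\partial_{s_i},\partial_{t_i})$.

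The whole proof of Theorem \ref{main} consists of Lemmas \ref{period}, \ref{twist}, \ref{darboux} and \ref{local}, assembled in Section \ref{proofmain}. It quotes two results, both of which the statement presupposes: that $\omega_G$ is symplectic, and Goldman's parametrization. It does not use Theorem \ref{decomp}. Neither proof uses any result of \cite{cjk}.

The tools are classical. The de Rham model comes from \cite{ab,goldman1984}, and Lemma \ref{twist} is Goldman's duality formula \cite{goldman1986}. Fillastre-Seppi \cite{fs} and Ablondi \cite{ablondi} use the same model to reprove Wolpert's formulas for $n=2$. Lemma \ref{local} is the de Rham form of a splitting that \cite{cjk} proves following Zocca \cite{zocca}. For compact groups, the relation between gluing and reduction is well known; see \cite{mw}. Primitives vanishing along a Lagrangian foliation are familiar from geometric quantization \cite{woodhouse}.

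\section{The space of representations and Hitchin components}

This section recalls the standard facts that we need. Write $G=\PSL_n(\R)$ and $\mathfrak{g}=\mathfrak{sl}_n(\R)$, and let $\mathfrak{a}\subset\mathfrak{g}$ be the diagonal subalgebra.

\subsection{Definition and properties}
An element of $G$ is \emph{purely loxodromic} if it has a lift to $\mathrm{SL}_n(\R)$ with eigenvalues $\lambda_1>\dots>\lambda_n>0$. These determine its conjugacy class. Eigenbases are always listed in this order, and in such a basis the centralizer of the element consists of diagonal matrices.

Among the conjugacy classes of representations $\pi_1(\Sigma)\to G$ with purely loxodromic boundary holonomy, $\Hit_n(\Sigma)$ is the connected component of a Fuchsian class. For a subsurface we use the restriction of the same Fuchsian class.

\begin{theorem}[Labourie \cite{labourie}, Labourie-McShane \cite{lm}]\label{lab}
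Let $[\rho]\in\Hit_n(\Sigma)$ and $\gamma,\delta\in\pi_1(\Sigma)$.
\begin{itemize}
\item[(a)] If $\gamma\ne1$, then $\rho(\gamma)$ is purely loxodromic.
\item[(b)] If $\gamma$ and $\delta$ do not commute, then a $\lambda_1$-eigenvector of $\rho(\delta)$ has no zero coordinate in an eigenbasis of $\rho(\gamma)$.
\end{itemize}
\end{theorem}

For closed $\Sigma$, see \cite[Theorems 1.4, 1.5 and 4.1]{labourie}. Part (b) is the instance
\[
\mathcal{F}^{(a-1)}(\gamma^+)\oplus\mathcal{F}^{(n-a)}(\gamma^-)\oplus\mathcal{F}^{(1)}(\delta^+)=\R^n,\qquad 1\le a\le n,
\]
of the Frenet property of the limit curve $\mathcal{F}$, where $\pm$ marks attracting and repelling fixed points. If $\Sigma$ has boundary, then $\rho$ extends to a Hitchin representation of the double \cite[Corollary 9.2.2.4]{lm}, so the same holds.

By (a), the restriction of $\rho$ to each $\Sigma_i$ is Hitchin. By (b), a Hitchin representation has trivial centralizer, because a diagonal matrix having an eigenvector without zero coordinates is scalar.

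\subsection{Tangent spaces}
We view $\rho$ as a $G$-bundle with a flat connection $\nabla$, and write $\mathfrak{g}_\rho$ for the flat adjoint bundle. The space $\Hit_n(\Sigma)$ is a smooth manifold whose tangent space at $[\rho]$ is the de Rham cohomology $H^1(\Sigma;\mathfrak{g}_\rho)$; see \cite{goldman1984,ghjw}. A path of flat connections has velocity $[\alpha]=[\dot\nabla]$. The associated cocycle $\gamma\mapsto\dot\rho(\gamma)\rho(\gamma)^{-1}$ is cohomologous to $\gamma\mapsto\int_\gamma\alpha$, where values are parallel transported to the base point. The differential of restriction to a subsurface is restriction of forms.

Let $\xi$ be one of the curves $\xi_j$, and let $A$ be a collar around it. Define
\[
\Lambda_\xi:\Hit_n(\Sigma)\to\mathfrak{a},\qquad
\Lambda_\xi([\rho])=\diag\bigl(\log\lambda_1(\rho(\xi)),\dots,\log\lambda_n(\rho(\xi))\bigr).
\]
In an eigenbasis of $\rho(\xi)$, the operator $\Ad_{\rho(\xi)}-1$ has kernel $\mathfrak{a}$, and its image is the space of matrices with zero diagonal. In particular, each $X\in\mathfrak{a}$ defines a parallel section of $\mathfrak{g}_\rho$ over $A$, which we also call $X$.

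\begin{lemma}\label{period}
For $X\in\mathfrak{a}$ and $[\alpha]\in H^1(\Sigma;\mathfrak{g}_\rho)$, we have
\[
\Tr\bigl(X\,\der\Lambda_\xi[\alpha]\bigr)=\int_\xi\Tr(X\alpha).
\]
Moreover, $\der\Lambda_\xi[\alpha]=0$ if and only if $\alpha$ can be made to vanish near $\xi$ by subtracting the differential of a section supported in $A$.
\end{lemma}

\begin{proof}
By first-order perturbation of simple eigenvalues, $\der\Lambda_\xi[\alpha]$ is the diagonal part of $\dot\rho(\xi)\rho(\xi)^{-1}$, hence of $\int_\xi\alpha$. This gives the formula and the ``if'' statement. Conversely, if the diagonal part is zero, then $\alpha$ is trivial in $H^1(A;\mathfrak{g}_\rho)=\mathfrak{g}/\operatorname{im}(\Ad_{\rho(\xi)}-1)$. Write $\alpha=\der\varphi$ on $A$ and subtract $\der(\psi\varphi)$, where $\psi$ is a cutoff function equal to $1$ near $\xi$.
\end{proof}

\section{Aspects of symplectic geometry}

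We recall the symplectic form and the twist flows, and then prove the elementary lemma that replaces the action-angle principle.

\subsection{The Atiyah-Bott-Goldman symplectic form}

\begin{theorem}[Goldman \cite{goldman1984}; with boundary, \cite{ghjw,kim}]\label{form}
The space $\Hit_n^{\mathscr{B}}(\Sigma)$ is a smooth manifold. Its tangent vectors at $[\rho]$ are the classes in $H^1(\Sigma;\mathfrak{g}_\rho)$ that have a representative vanishing near $\partial\Sigma$. Evaluated on such representatives,
\[
\omega^\Sigma([\alpha],[\beta])=\int_\Sigma\Tr(\alpha\wedge\beta)
\]
is a symplectic form.
\end{theorem}

This is the de Rham expression of the cup product on parabolic cohomology, denoted $\omega_K^\Sigma$ in \cite{cjk}. The integral depends only on the classes by Stokes' theorem: $\Tr(\der\varphi\wedge\beta)=\der\Tr(\varphi\beta)$, and $\Tr(\varphi\beta)$ vanishes near $\partial\Sigma$ for any section $\varphi$.

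\subsection{Twist flows}
Choose disjoint, positively oriented collars $A_j=[-1,1]\times\xi_j$ in the interior of $\Sigma$. Let $\chi_j$ be a smooth function of the first coordinate $r$ of $A_j$, equal to $0$ near $r=-1$ and to $1$ near $r=1$. For $X=(X_1,\dots,X_k)\in\mathfrak{a}^k$, put
\[
\theta_X=\sum_{j=1}^kX_j\,\der\chi_j .
\]
The connection $\nabla+\theta_X$ equals $\nabla$ outside the collars, and on $A_j$ it is the gauge transform of $\nabla$ by $\exp(\chi_jX_j)$. It is therefore the flat connection obtained by cutting along each $\xi_j$ and regluing by $\exp X_j$. This defines the \emph{twist action} of $\mathfrak{a}^k\cong\R^{k(n-1)}$ on $\Hit_n^{\mathscr{B}}(\Sigma)$. Its generating vector fields are the $[\theta_X]$, and it preserves the conjugacy class of the restriction to each $\Sigma_i$.

\begin{lemma}[Goldman \cite{goldman1986}]\label{twist}
We have $\omega^\Sigma([\theta_X],\,\cdot\,)=\sum_j\der\Tr(X_j\Lambda_{\xi_j})$.
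\end{lemma}

\begin{proof}
If $\beta$ is closed, then $\Tr(X_j\beta)$ is a closed real $1$-form on $A_j$, so it has the same integral over every circle $\{r\}\times\xi_j$. By Fubini's theorem,
\[
\int_{A_j}\der\chi_j\wedge\Tr(X_j\beta)=\int_{\xi_j}\Tr(X_j\beta).
\]
Sum over $j$ and apply Lemma \ref{period}.
\end{proof}

\subsection{The existence of global Darboux coordinates}

\begin{lemma}\label{darboux}
Let $B\subset\R^N$ be open and convex, and let $\omega$ be a symplectic form on $B\times\R^N$, with coordinates $(x,y)$. Suppose that
\begin{itemize}
\item[(i)] $\omega(\partial_{y_a},\partial_{y_b})=0$ for all $a,b$, and
\item[(ii)] $\omega(\partial_{x_a},\partial_{y_b})=0$ whenever $a<b$.
\end{itemize}
Then there are smooth functions $\overline{x}_1,\dots,\overline{x}_N$ such that $\omega=\sum_a\der x_a\wedge\der\overline{x}_a$ and $(x,\overline{x})$ is a diffeomorphism onto an open subset of $\R^{2N}$.
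\end{lemma}

\begin{proof}
By the Poincar\'e lemma, $\omega=-\der\eta$ for some $\eta=\sum_a(p_a\,\der x_a+q_a\,\der y_a)$. By (i), $\eta$ is closed on each fiber $\{x\}\times\R^N$. Hence the smooth function
\[
h(x,y)=\int_0^1\sum_aq_a(x,\tau y)\,y_a\,\der\tau
\]
satisfies $\partial h/\partial y_a=q_a$. Put $\overline{x}_a=p_a-\partial h/\partial x_a$. Then $\eta-\der h=\sum_a\overline{x}_a\,\der x_a$, so
\begin{equation}\label{jacobian}
\omega=\sum_a\der x_a\wedge\der\overline{x}_a,
\qquad
\frac{\partial\overline{x}_a}{\partial y_b}=\omega(\partial_{x_a},\partial_{y_b}).
\end{equation}

Since $\omega^N$ vanishes nowhere, $(x,\overline{x})$ is a local diffeomorphism, and the matrix $(\partial\overline{x}_a/\partial y_b)$ is everywhere invertible. By (ii) it is triangular, so its diagonal entries vanish nowhere. Thus $\overline{x}_a$ depends only on $x,y_1,\dots,y_a$, and it is strictly monotone in $y_a$. The value of $(x,\overline{x})$ therefore determines $y_1$, then $y_2$, and so on. Hence $(x,\overline{x})$ is injective.
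\end{proof}

\section{Decomposition formulas}

We cut along all the curves at once, whether or not they separate. Only Section \ref{seclocal} is needed for Theorem \ref{main}.

\subsection{Local decomposition formula}\label{seclocal}

\begin{lemma}\label{local}
Let $[\alpha],[\beta]$ be tangent vectors to $\Hit_n^{\mathscr{B}}(\Sigma)$ at $[\rho]$ that are annihilated by every $\der\Lambda_{\xi_j}$. Then
\[
\omega^\Sigma([\alpha],[\beta])=\sum_{i=1}^l\omega^{\Sigma_i}\bigl([\alpha|_{\Sigma_i}],[\beta|_{\Sigma_i}]\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{period}, we may choose $\alpha$ and $\beta$ to vanish near $\partial\Sigma$ and near every $\xi_j$, hence near every $\partial\Sigma_i$. The formula then reads $\int_\Sigma=\sum_i\int_{\Sigma_i}$.
\end{proof}

\subsection{Global decomposition}

\begin{proof}[Proof of Theorem \ref{decomp}]
The set $\mathcal{N}=\Hit_n^{\mathscr{B}}(\Sigma,\mathscr{C})$ is a level set of the map $\mu=(\Lambda_{\xi_1},\dots,\Lambda_{\xi_k})$ on $\Hit_n^{\mathscr{B}}(\Sigma)$. By Lemma \ref{twist}, $\mu$ is a moment map for the twist action. Let $\overline{\Phi}:\mathcal{N}\to\prod_i\Hit_n^{\mathscr{B}_i}(\Sigma_i)$ be the restriction map.

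\emph{Step 1: $\mathcal{N}$ is a manifold and $\overline{\Phi}$ is a submersion.}
Suppose that $\theta_X=\der\varphi$. Outside the collars $\varphi$ is parallel, hence zero, because the restriction of $\rho$ to each $\Sigma_i$ has trivial centralizer. Integrating across $A_j$ gives $X_j=0$. So $X\mapsto[\theta_X]$ is injective. By Lemma \ref{twist} and non-degeneracy, $\mu$ is a submersion, and $\mathcal{N}$ is a manifold with tangent spaces $\ker\der\mu$.

A closed form on $\Sigma_i$ that vanishes near $\partial\Sigma_i$ extends by zero to $\Sigma$. The class of the extension lies in $\ker\der\mu$ by Lemma \ref{period}. Hence $\der\overline{\Phi}$ is onto.

\emph{Step 2: $\mathfrak{a}^k$ acts freely and transitively on each nonempty fiber of $\overline{\Phi}$.}
Suppose that $\overline{\Phi}([\rho])=\overline{\Phi}([\rho'])$. The two flat bundles are isomorphic over each $\Sigma_i$, and the isomorphisms are unique because centralizers are trivial. So $[\rho']$ arises from $[\rho]$ by regluing along each $\xi_j$ by a uniquely determined element of the centralizer of $\rho(\xi_j)$. Fix $j$, and write this element as $z=\diag(z_1,\dots,z_n)$ in an eigenbasis of $\rho(\xi_j)$. As $\exp$ is injective on $\mathfrak{a}$, it suffices to show that $z\in\exp\mathfrak{a}$, that is, that all the $z_a$ have the same sign.

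Take the base point on $\xi_j$. In the cut surface, choose loops $\delta_+$ and $\delta_-$ based at its two copies, neither commuting with $\xi_j$. With the sides suitably labeled and $\rho'$ suitably conjugated,
\[
\rho'(\xi_j)=\rho(\xi_j),\qquad\rho'(\delta_-)=\rho(\delta_-),\qquad\rho'(\delta_+)=z\rho(\delta_+)z^{-1}.
\]
Let $w^\pm$ be a $\lambda_1$-eigenvector of $\rho(\delta_\pm)$, written in an eigenbasis of $\rho(\xi_j)$. Consider the double ratios (compare Fock-Goncharov \cite{fg})
\[
D_{ab}=\frac{w^+_a\,w^-_b}{w^-_a\,w^+_b}.
\]
They do not depend on the scaling of $w^\pm$ or of the basis vectors. By Theorem \ref{lab}, they define continuous, nowhere vanishing functions on the connected space $\Hit_n(\Sigma)$. Hence $z_a/z_b=D_{ab}([\rho'])/D_{ab}([\rho])>0$.

\emph{Step 3: conclusion.}
By Step 1, $\overline{\Phi}$ has open image and admits local sections. By Step 2, these sections exhibit it as a principal $\mathfrak{a}^k$-bundle over its image. In particular, the action on $\mathcal{N}$ is free and proper, and the induced map $\Phi$ is a diffeomorphism onto that image. Lemma \ref{local} says that $\overline{\Phi}^*(\bigoplus_i\omega^{\Sigma_i})=\omega^\Sigma|_{\mathcal{N}}$. The reduced form is by definition the unique form on $\mathcal{N}/\mathfrak{a}^k$ that pulls back to $\omega^\Sigma|_{\mathcal{N}}$, so it equals $\Phi^*(\bigoplus_i\omega^{\Sigma_i})$.
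\end{proof}

\section{Global Darboux coordinates on $\Hit_3(\Sigma)$}

From now on $n=3$, the surface $\Sigma$ is closed, and $\xi_1,\dots,\xi_{3g-3}$ cut it into pairs of pants $P_1,\dots,P_{2g-2}$.

\subsection{Review of the Goldman coordinates}\label{review}
Put $U=\diag(1,0,-1)$ and $V=\diag(-1,2,-1)$. In terms of the eigenvalues of $\rho(\xi_j)$, the length parameters are
\[
\ell_j=\log(\lambda_1/\lambda_3)=\Tr(U\Lambda_{\xi_j}),\qquad
m_j=3\log\lambda_2=\Tr(V\Lambda_{\xi_j}).
\]
They determine $\Lambda_{\xi_j}$, and the condition $\lambda_1>\lambda_2>\lambda_3$ becomes $|m_j|<\ell_j$. As in \cite{cjk}, let $s_i$ and $t_i$ be the logarithms of Goldman's two internal parameters of $P_i$. We need only the following properties.

\begin{theorem}[Goldman \cite{goldman1990}, Choi-Goldman \cite{cg}]\label{coordinates}
There are smooth functions $u_j,v_j$ on $\Hit_3(\Sigma)$ such that the maps
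\begin{align*}
x&=(s_1,\dots,s_{2g-2},\ell_1,m_1,\dots,\ell_{3g-3},m_{3g-3}),\\
y&=(t_1,\dots,t_{2g-2},u_1,v_1,\dots,u_{3g-3},v_{3g-3})
\end{align*}
satisfy the following.
\begin{itemize}
\item[(a)] $(x,y)$ is a diffeomorphism onto $B\times\R^{8g-8}$, where $B\subset\R^{8g-8}$ is the open convex set defined by $|m_j|<\ell_j$ for all $j$.
\item[(b)] The conjugacy class of $\rho|_{\pi_1(P_i)}$ is determined by $s_i$, $t_i$ and the length parameters of the curves bounding $P_i$.
\item[(c)] Twisting along $\xi_j$ by $\sigma U+\tau V$ adds $(\sigma,\tau)$ to $(u_j,v_j)$ and fixes the other coordinates.
\end{itemize}
\end{theorem}

A summary can be found in Bonahon-Kim \cite{bk}. We choose the signs of $u_j$ and $v_j$ to match our direction of twisting. These functions also depend on a choice of origin, and any smooth choice will do.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
By Theorem \ref{coordinates}(c) and Lemma \ref{twist},
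\begin{equation}\label{dual}
\omega_G(\partial_{u_j},\,\cdot\,)=\der\ell_j,\qquad
\omega_G(\partial_{v_j},\,\cdot\,)=\der m_j .
\end{equation}
The vectors $\partial_{s_i}$ and $\partial_{t_i}$ are annihilated by every $\der\Lambda_{\xi_j}$. By Theorem \ref{coordinates}(b), they restrict to the zero class on every pair of pants other than $P_i$. So Lemma \ref{local} gives
\begin{equation}\label{orth}
\omega_G(\partial_{s_i},\partial_{t_{i'}})=\omega_G(\partial_{t_i},\partial_{t_{i'}})=0\qquad\text{for }i\ne i'.
\end{equation}

We check the hypotheses of Lemma \ref{darboux} for the coordinates $(x,y)$ of Theorem \ref{coordinates}(a).
\begin{itemize}
\item[(i)] If $y_a$ or $y_b$ is a twist-bulge parameter, then $\omega_G(\partial_{y_a},\partial_{y_b})=0$ by (\ref{dual}). Otherwise it vanishes by (\ref{orth}) or by antisymmetry.
\item[(ii)] Let $a<b$. If $y_b$ is a twist-bulge parameter, then (\ref{dual}) gives $\omega_G(\partial_{x_a},\partial_{y_b})=-\der x_b(\partial_{x_a})=0$. Otherwise $y_b=t_b$ and $x_a=s_a$, and (\ref{orth}) applies.
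\end{itemize}
The functions $\overline{x}_a$ given by Lemma \ref{darboux} are the required $\overline{s}_i$, $\overline{\ell}_j$ and $\overline{m}_j$. \qed

\begin{remark}
The calculation on a pair of pants, which we did not use, identifies the image of the chart. By Lemma \ref{local} and \cite[Theorem 5.8]{kim}, $\omega_G(\partial_{s_i},\partial_{t_i})$ is constant. With (\ref{dual}), this makes every diagonal entry of the Jacobian in (\ref{jacobian}) a nonzero constant, so the image is all of $B\times\R^{8g-8}$.
\end{remark}

\end{document}
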